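\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{mainquestion}[maintheorem]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{guide}{Guide}
\newtheorem*{outline}{Outline}
\newtheorem*{remch}{Remark on the cobordism hypothesis}
\newtheorem*{remfield}{Assumptions on the base field}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vect}}
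\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Rex}{\mathrm{Rex}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TCsep}{\mathrm{TC}^{\mathrm{sep}}}
\newcommand{\bt}{\boxtimes}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}

\title{Dualizable monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the fully dualizable objects of the Morita 3-category of all finitely cocomplete linear monoidal categories over a perfect field. They are the categories of bimodules over an algebra in a separable tensor category, and each is Morita equivalent to a separable tensor category. No finiteness, abelianness, or rigidity is assumed. We obtain the same classification up to Morita equivalence among compactly generated presentable monoidal categories, provided either that the tensor product preserves compact objects or that each direct factor contains one nonzero quasi-finite object. It follows that a modular category of nontrivial Witt class is not the center of any such fully dualizable category.
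\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{I.1. Local field theories and their targets}

According to the cobordism hypothesis \cite{Lur}, a framed local topological field theory is the same thing as a fully dualizable object of its target. Which theories exist therefore depends on the target, and one can hope to find new theories by enlarging it. In dimension 2 that hope fails for the usual linear targets: the fully dualizable objects always come from separable algebras \cite[Appendix]{BDSV}, even among all cocomplete linear categories \cite{Ste}.

In dimension 3 the natural targets are Morita 3-categories of monoidal categories \cite{JFS}. Three of them will concern us:
\[
\TC\ \subset\ \Alg(\Rex)\ \subset\ \Alg(\PR).
\]
The objects of $\TC$ are the finite tensor categories, which are abelian and rigid by definition. The objects of $\Alg(\Rex)$ are all finitely cocomplete linear categories with a right exact monoidal structure. The objects of $\Alg(\PR)$ are all presentable linear categories with a cocontinuous monoidal structure.

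\subsection*{I.2. Dualizability and three-dimensional algebra}

\subsubsection*{From algebra to dualizability}
Douglas--Schommer-Pries--Snyder proved that an object of $\TC$ is fully dualizable if and only if it is \emph{separable}, that is, has semisimple Drinfeld center \cite[Theorems 1, 3, and 11]{DSPS}. The larger targets contain further fully dualizable objects. For instance, the bimodules over any algebra form a monoidal category that is Morita equivalent to $\Vect$, and in general that category is neither finite nor rigid. Brochier--Jordan--Snyder raised the problem of finding necessary conditions for dualizability in $\Alg(\PR)$ \cite[\S 1.4]{BJS}.

\subsubsection*{From dualizability to algebra}
The known necessary conditions start from some form of rigidity, or from an additional dualizability hypothesis. We will instead extract finiteness and rigidity from the duality data. Our main tool is the functor $a\bt b\mapsto a\otimes-\otimes b$ from $\cC\bt\cC^{\mathrm{mp}}$ to $\End(\cC)$. When $\cC$ is fully dualizable, this functor has adjoints of all orders, and it transfers properties of the unit object of $\cC$ to the identity functor of $\cC$. A small unit thus forces finite-dimensional morphism spaces, and a semisimple unit forces semisimplicity. We arrange both conditions by Morita equivalences.

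\subsection*{I.3. Results}

\subsubsection*{On finitely cocomplete monoidal categories}
For the target $\Alg(\Rex)$ we obtain a complete answer:

\begin{maintheorem}\label{A}
An object of $\Alg(\Rex)$ is fully dualizable if and only if it is Morita equivalent to a separable tensor category. These objects are exactly the categories ${}_A\cF_A$ of bimodules over an algebra $A$ in a separable tensor category $\cF$.
\end{maintheorem}

\noindent We prove this as Theorem~\ref{thm:rex}. The sufficiency of separability is the theorem of \cite{DSPS}; the necessity is what is new. The closest earlier result is due to D\'ecoppet--Stroi\'nski \cite[Corollary 1.3]{DS}. They reach the same Morita classification for finite abelian monoidal categories in which every projective object has duals. Theorem~\ref{A} removes those hypotheses. Freed--Teleman \cite[Theorem B]{FT} showed that a fully dualizable object of $\Alg(\Rex)$ over $\mathbb C$ is a multifusion category exactly when its regular module is 2-dualizable. Theorem~\ref{A} says what happens when nothing is assumed about the regular module.

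\subsubsection*{On presentable monoidal categories}
Call an object $s$ of a compactly generated linear category \emph{quasi-finite} if $\Hom(x,s)$ is finite-dimensional for every compact $x$. The quasi-finite modules over an algebra are the finite-dimensional ones.

\begin{maintheorem}\label{B}
Let $\cC\in\Alg(\PR)$ be compactly generated, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] the tensor product of two compact objects is compact;
\item[(b)] every nonzero direct factor of the monoidal category $\cC$ contains a nonzero quasi-finite object.
\end{itemize}
Then $\cC$ is fully dualizable in $\Alg(\PR)$ if and only if it is Morita equivalent to a separable tensor category.
\end{maintheorem}

\noindent This is Theorem~\ref{thm:pr} in the text. The unit need not be compact, and the duality data may involve arbitrary presentable categories. Condition (a) covers the ind-completion of every object of $\Alg(\Rex)$ and all the cp-rigid categories of \cite{BJS}. Condition (b) covers every cocontinuous monoidal structure on the comodules over a coalgebra. It also covers categories with infinite-dimensional morphism spaces and non-dualizable projectives, such as the bimodules over a free algebra.

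When the unit is semisimple, no Morita equivalence is needed:

\begin{maintheorem}\label{C}
Let $\cC\in\Alg(\PR)$ be fully dualizable and compactly generated, and suppose it satisfies \textup{(a)}. If the unit is a finite sum of simple objects, then $\cC$ is the ind-completion of a separable tensor category.
\end{maintheorem}

\noindent This appears as Corollary~\ref{cor:unit}. It is the converse theorem \cite[Theorem 3]{DSPS}, with finiteness and rigidity moved from the hypotheses to the conclusion.

\subsubsection*{On field theories}
Let $\TCsep$ be the 3-category of separable tensor categories and finite semisimple bimodule categories.

\begin{maincor}\label{D}
The maximal fully dualizable sub-3-category of $\Alg(\Rex)$ is equivalent to $\TCsep$. Hence every framed 3-dimensional local field theory with target $\Alg(\Rex)$ is the theory of a separable tensor category.
\end{maincor}

\begin{maincor}\label{E}
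Let $\cB$ be a nondegenerate braided fusion category over an algebraically closed field of characteristic zero, with nontrivial Witt class. Then $\Ind\cB$ is not the center of any fully dualizable category satisfying the hypotheses of Theorem~\ref{B}. Moreover, $\cB$ is not equivalent to $\Vect$ in the Morita 4-category of finitely cocomplete braided categories.
\end{maincor}

\noindent These are Corollaries~\ref{cor:max} and~\ref{cor:witt}. In particular, the Reshetikhin--Turaev theory of such a $\cB$ does not extend to points with values in $\Alg(\Rex)$. Freed--Teleman \cite[Theorem A]{FT} deduce Witt triviality, for more general targets, from the existence of a nonzero boundary theory; we need no boundary theory. Freed--Scheimbauer--Teleman \cite{FST} do extend all Reshetikhin--Turaev theories to points, by adjoining new objects to the 3-category of fusion categories. The last sentence of Corollary~\ref{E} bears on the comparison of Witt and Picard groups in \cite[\S 4]{BJSS}.

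\subsubsection*{On algebra objects}
The Morita equivalences we use come from a statement that holds throughout $\Alg(\PR)$:

\begin{maintheorem}\label{F}
Let $\cC\in\Alg(\PR)$ be fully dualizable, and let $Q\in\cC$ be an algebra whose component in every nonzero direct factor is nonzero. Then $\cC$ is Morita equivalent to ${}_Q\cC_Q$.
\end{maintheorem}

\noindent We prove this as Theorem~\ref{thm:morita}. There is no flatness or separability condition on $Q$; it may be a proper quotient of the unit. The idea of passing to a quotient of the regular module in order to reach a rigid category is used in \cite{DS}.

\subsection*{I.4. Outlook}

We do not classify all the fully dualizable objects of $\Alg(\PR)$, because the hypotheses of Theorem~\ref{B} are not Morita invariant. In characteristic zero, the category of bimodules over the Weyl algebra is fully dualizable, yet it satisfies neither (a) nor (b).

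\begin{mainquestion}
Is every fully dualizable object of $\Alg(\PR)$ Morita equivalent to a separable tensor category?
\end{mainquestion}

\noindent By Theorem~\ref{B}, an indecomposable compactly generated counterexample would have no nonzero quasi-finite object at all.

\subsection*{I.5. Overview}

\begin{guide}
A reader interested only in Theorem~\ref{A} may omit Section~\ref{sec:one}. That reader may also omit the proof of Proposition~\ref{prop:quot}, which is immediate when the unit is compact.
\end{guide}

\begin{outline}
Section~\ref{sec:data} studies the duality data of an arbitrary fully dualizable monoidal category. Section~\ref{sec:fin} obtains finite-dimensional morphism spaces and enough projectives. Section~\ref{sec:ss} obtains semisimplicity and rigidity. Section~\ref{sec:class} assembles the classification.
\end{outline}

\begin{remch}
It is used only to translate Corollaries~\ref{D} and~\ref{E} into statements about field theories.
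\end{remch}

\begin{remfield}
As in \cite{DSPS} and \cite{DS}, the base field $k$ is perfect. Theorem~\ref{C} fails otherwise: if $l/k$ is a finite inseparable extension, the category of $l$-bimodules is Morita equivalent to $\Vect$ and has simple unit, but it is not semisimple.
\end{remfield}

\section{The algebra of duality data}\label{sec:data}

We first fix terminology and state the results we quote. We then show that the functor categories occurring in the duality data are semisimple, and use this to split counits and to produce Morita equivalences.

\subsection{Conventions and background}

Let $\PR$ be the 2-category of presentable $k$-linear categories and cocontinuous linear functors, with tensor product $\bt$ and unit $\Vect$. The symbols $\Fun$ and $\End$, applied to categories, refer to such functors. Unless we say otherwise, monoidal categories and their modules are taken in $\PR$. An adjoint \emph{in $\PR$} is one that is cocontinuous.

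Ind-completion identifies $\Rex$ with the compactly generated categories and the functors preserving compact objects. It respects relative tensor products, and this gives the inclusion $\Alg(\Rex)\subset\Alg(\PR)$. A \emph{Morita equivalence} is an invertible 1-morphism. A \emph{separable tensor category} is meant as in \cite{DSPS}, so its unit need not be simple; we allow the zero category. An object is \emph{finitely generated} if it is a quotient of a compact object. For an algebra $Q\in\cC$, we write $\cC_Q$, ${}_Q\cC$, and ${}_Q\cC_Q$ for the right modules, left modules, and bimodules.

We use the following known results.
\begin{itemize}
\item[(K1)] A dualizable object of $\PR$ is a Grothendieck abelian category. A fully dualizable object of the 2-category $\PR$ is the category of modules over a finite-dimensional separable algebra \cite[\S 1]{Ste}. We call such categories \emph{finite semisimple}.
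\item[(K2)] Suppose a monoidal category $\cC$ is generated by compact projective objects, and the multiplication $\cC\bt\cC\to\cC$ has a cocontinuous right adjoint as a $\cC$-bimodule functor. Then every compact projective object has left and right duals \cite[Definition-Proposition 1.3]{BJS}.
\item[(K3)] For an algebra $Q\in\cC$ and a left $\cC$-module $\cN$, the action identifies ${}_Q\cC\bt_\cC\cN$ with the category of left $Q$-modules in $\cN$ \cite[Theorem 4.8.4.6]{HA}.
\item[(K4)] A finite tensor category with semisimple center is separable \cite[Theorem 11]{DSPS}. The 3-category $\TCsep$ is fully dualizable \cite[\S 3.4]{DSPS}. A finite right module category over a finite tensor category $\cF$ has the form ${}_A\cF$ \cite[\S 2.2]{DSPS}.
\end{itemize}

\subsection{Functor categories are semisimple}

Let $d\Alg(\PR)$ be the maximal fully dualizable sub-3-category of $\Alg(\PR)$. Let $\cC$ be one of its objects, and put $\cC^e=\cC\bt\cC^{\mathrm{mp}}$. The evaluation of $\cC$ is the left $\cC^e$-module $\cC$. Its two adjoints are $\cC^\vee=\Fun(\cC,\Vect)$ and $\cC^!=\Fun_{\cC^e}(\cC,\cC^e)$; see \cite[\S 3.2]{DSPS} and \cite[\S 2]{BJSS}. In particular $\cC$ is dualizable in $\PR$, so it is Grothendieck abelian by (K1). Among the units and counits of the two adjunctions are
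\begin{align*}
u&:\cC^e\to\cC\bt\cC^\vee\simeq\End(\cC), & a\bt b&\mapsto a\otimes-\otimes b,\\
\varepsilon&:\cC\bt\cC^!\to\cC^e, & c\bt F&\mapsto F(c),\\
\eta&:\Vect\to\cC^!\bt_{\cC^e}\cC\simeq\Fun_{\cC^e}(\cC,\cC)=\cZ(\cC), & k&\mapsto\id_\cC.
\end{align*}
These are 2-morphisms of $d\Alg(\PR)$, so they have left and right adjoints in $\PR$. For $u$ and $\varepsilon$, the adjunctions are adjunctions of $\cC^e$-bimodule functors. The left action of $\cC^e$ on $\End(\cC)$ is by postcomposition.

The next lemma is the dimensional reduction argument that \cite[\S 3.4]{DSPS} applies to the center.

\begin{lemma}\label{lem:hom}
If $\cW$ and $\cW'$ are parallel 1-morphisms of $d\Alg(\PR)$, then the category of bimodule functors $\cW\to\cW'$ is finite semisimple.
\end{lemma}

\begin{proof}
By composing with an evaluation, we may regard $\cW$ and $\cW'$ as left modules over a single category $\cB$, still lying in $d\Alg(\PR)$. The module $\Fun_\cB(\cW,\cB)$ is an adjoint of $\cW$, and
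\[
\Fun_\cB(\cW,\cW')\simeq\Fun_\cB(\cW,\cB)\bt_\cB\cW'.
\]
So this category is an endomorphism of the unit in $d\Alg(\PR)$. Such endomorphisms have duals, and the functors in the duality have adjoints. They are therefore fully dualizable in $\PR$, and (K1) applies.
\end{proof}

\begin{lemma}\label{lem:split}
Let $T:\cW\to\cW'$ be a 2-morphism of $d\Alg(\PR)$, with right adjoint $T^R$ and counit $\gamma:TT^R\to\id$. There is a bimodule transformation $\sigma:\id\to TT^R$ with $\gamma\sigma\gamma=\gamma$. Put $e=\gamma\sigma$. Then:
\begin{enumerate}
\item $e$ is the identity on every subobject and every quotient of an object $T(w)$;
\item a monomorphism $i:t\to T(w)$ splits if $T^R(i)$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hom}, $\gamma$ is a morphism in a semisimple category, so $\sigma$ exists. We have $e\gamma=\gamma$, and $\gamma_{T(w)}$ is a split epimorphism by a zigzag identity. Thus $e_{T(w)}=\id$, and naturality of $e$ gives (1). If $r$ is a retraction of $T^R(i)$, then $\gamma_t\circ T(r)\circ\sigma_{T(w)}$ is a retraction of $i$, because
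\[
\gamma_t\circ T(r)\circ\sigma_{T(w)}\circ i=\gamma_t\circ T(r)\circ TT^R(i)\circ\sigma_t=e_t=\id_t.\qedhere
\]
\end{proof}

\subsection{The center is a product of fusion categories}

The following statement is familiar in field-theoretic form \cite{BDSV,FT}. We include a direct proof.

\begin{proposition}\label{prop:center}
If $\cC$ is fully dualizable, then $\cZ(\cC)$ is the ind-completion of a finite product of braided finite semisimple tensor categories with simple unit.
\end{proposition}

\begin{proof}
The category $\cZ=\cZ(\cC)$ is braided, and it is finite semisimple by Lemma~\ref{lem:hom}. Its unit is compact because $\eta$ has a right adjoint in $\PR$. Under the equivalence $\cZ\simeq\cC^!\bt_{\cC^e}\cC$, the multiplication of $\cZ$ is $\id\bt\varepsilon\bt\id$. It has the right adjoint $\id\bt\varepsilon^R\bt\id$. This is an adjunction of $\cZ$-bimodule functors, since $\cZ$ acts on the two outer factors. By (K2), compact objects of $\cZ$ have duals. Write the unit as a sum of simple objects $1_i$. The braiding makes these central idempotents, and they decompose $\cZ$ as a product.
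\end{proof}

The same idempotents decompose $\cC$ as a finite product of nonzero monoidal categories $\cC_i=1_i\otimes\cC$. We call these the \emph{blocks} of $\cC$.

\subsection{Algebra objects give Morita equivalences}

We will show that the regular module is a retract, in the 2-categorical sense of \cite{GJF}, of a multiple of $\cC_Q$. The following formal lemma explains why that is enough.

\begin{lemma}\label{lem:retract}
Let $T$ be a 2-functor from left $\cC$-modules to left $\cC$-modules, and let $\theta:T\to\id$ be a pseudonatural transformation. Let $g:\cN\to\cN'$ and $f:\cN'\to\cN$ be module functors such that $\id_\cN$ is a retract of $fg$. If $\theta_{\cN'}$ is an equivalence, then so is $\theta_\cN$.
\end{lemma}

\begin{proof}
Choose $\iota:\id\to fg$ and $\rho:fg\to\id$ with $\rho\iota=\id$. The functor $T(fg)$ is faithful, since the identity is a retract of it. Hence $T(g)$ is faithful. Since $g\theta_\cN\cong\theta_{\cN'}T(g)$, the functor $\theta_\cN$ is faithful.

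Let $h:\theta_\cN x\to\theta_\cN y$ be a morphism. Under the isomorphism just used, $g(h)=\theta_{\cN'}(h')$ for some $h':T(g)x\to T(g)y$. By compatibility of $\theta$ with 2-morphisms, $\theta_\cN$ sends
\[
T(\rho)_y\circ T(f)(h')\circ T(\iota)_x
\]
to $\rho\circ fg(h)\circ\iota=h$. So $\theta_\cN$ is full.

Finally, any $n\in\cN$ is a retract of $fg(n)$. Writing $g(n)\cong\theta_{\cN'}(w)$, we have $fg(n)\cong\theta_\cN T(f)(w)$. Idempotents split in $T(\cN)$, so $\theta_\cN$ is essentially surjective.
\end{proof}

\begin{theorem}\label{thm:morita}
Let $\cC$ be fully dualizable, and let $Q\in\cC$ be an algebra with $1_i\otimes Q\neq0$ for every block. Then $\cC_Q$ is a Morita equivalence between $\cC$ and ${}_Q\cC_Q$, with inverse ${}_Q\cC$.
\end{theorem}

\begin{proof}
Put $\cD={}_Q\cC_Q$, $\cM=\cC_Q$, and $\cM'={}_Q\cC$. By (K3), $\cM'\bt_\cC\cM\simeq\cD$ as $\cD$-bimodules. The relative tensor product over $Q$ defines $\cC$-bimodule functors
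\[
f:\cW:=\cM\bt\cM'\to\cC,\qquad\theta:\cM\bt_\cD\cM'\to\cC.
\]
We must show that $\theta$ is an equivalence. For a left $\cC$-module $\cN$, put $\theta_\cN=\theta\bt_\cC\cN$. Then $\theta_\cM$ is the canonical equivalence $\cM\bt_\cD\cD\simeq\cM$, and so $\theta_\cW$ is an equivalence too. By Lemma~\ref{lem:retract}, it suffices to find a bimodule functor $g:\cC\to\cW$ such that $\id_\cC$ is a retract of $fg$.

Apply Lemma~\ref{lem:split} to $\varepsilon$, and tensor the resulting transformations over $\cC^e$ with a left $\cC^e$-module $\cN$. We obtain the evaluation functor
\[
\varepsilon_\cN:\cC\bt\Fun_{\cC^e}(\cC,\cN)\to\cN,
\]
together with an endomorphism $e_\cN$ of $\id_\cN$ that factors through $\varepsilon_\cN\varepsilon_\cN^R$. The endomorphisms $e_\cN$ commute with all $\cC^e$-module functors. As in the proof of Lemma~\ref{lem:split}, $e_\cN$ is the identity on the image of $\varepsilon_\cN$. Since $\varepsilon_\cC(c\bt\id)=c$, it follows that $e_\cC=\id$.

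Fix a block and put $f_i=1_i\otimes f$. Suppose that $f_ig=0$ for every bimodule functor $g:\cC\to\cW$. The source of $\varepsilon_\cW$ is generated under colimits by the objects $c\bt g$, so $f_i\varepsilon_\cW=0$. For $w\in\cW$ we then get
\[
\id_{f_i(w)}=(e_\cC)_{f_i(w)}=f_i\big((e_\cW)_w\big)=0.
\]
This contradicts $f_i(Q\bt Q)=1_i\otimes Q\neq0$.

So there is a $g_i$ for which $fg_i\in\cZ(\cC)$ has a simple summand $z_i$ in the $i$-th factor of $\cZ(\cC)$. By Proposition~\ref{prop:center}, $1_i$ is a summand of $z_i\circ z_i^*$, and hence of $f\circ g_i\circ z_i^*$. The functor $g=\bigoplus_i g_i\circ z_i^*$ has the required property.
\end{proof}

\section{Finiteness}\label{sec:fin}

Throughout this section $\cC$ is fully dualizable and compactly generated. Then $\cC^e$ is also compactly generated, and its compact objects are obtained by finite colimits and retracts from the objects $a\bt b$ with $a$ and $b$ compact. Our goal is to reach the following class of categories.

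\begin{definition}
A presentable linear category is \emph{proper} if it is generated by compact projective objects and the morphism spaces between those objects are finite-dimensional.
\end{definition}

\subsection{Quasi-finite objects control the tensor product}

\begin{lemma}\label{lem:qf}
If $s\in\cC$ is quasi-finite, then the functor
\[
\cC^e\to\cC,\qquad a\bt b\mapsto a\otimes s\otimes b,
\]
has a cocontinuous right adjoint as a left $\cC^e$-module functor. In particular, $a\otimes s\otimes b$ is compact whenever $a$ and $b$ are compact.
\end{lemma}

\begin{proof}
Regard $s$ as the functor $\Vect\to\cC$, $V\mapsto V\otimes s$. For compact $x$ we have
\[
\Hom(x,V\otimes s)\cong V\otimes\Hom(x,s)\cong\Hom(\Hom(x,s)^*,V).
\]
Every object is a colimit of compact objects, so $s$ has a left adjoint $s^L$. Evaluation at $s$ is the functor $-\circ s:\End(\cC)\to\cC$. It has the right adjoint $-\circ s^L$ in $\PR$, and this adjunction commutes with postcomposition. The functor in the statement is $(-\circ s)\circ u$, so it has the right adjoint $u^R\circ(-\circ s^L)$. Finally, a functor whose right adjoint is cocontinuous preserves compact objects.
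\end{proof}

\subsection{Morphism spaces are finite-dimensional}

We do not yet know that $\cC$ has projective objects. The next lemma provides a substitute, and uses only that $\cC$ is dualizable in $\PR$.

\begin{lemma}\label{lem:cover}
Let $x\in\cC$ be compact. There are a compact object $x'$, a cocontinuous functor $\varphi:\cC\to\Vect$, a natural transformation $\tau:\varphi\to\Hom(x',-)$, and an element $v\in\varphi(x)$, such that $\pi:=\tau(v):x'\to x$ is an epimorphism. Moreover, $\pi$ lifts through every epimorphism onto $x$.
\end{lemma}

\begin{proof}
The category $\End(\cC)\simeq\cC\bt\cC^\vee$ is generated under colimits by the functors $\varphi(-)\otimes y$ with $y$ compact. So there is an epimorphism $\bigoplus_\alpha\varphi_\alpha\otimes x_\alpha\to\id_\cC$ with each $x_\alpha$ compact. Its components correspond to transformations $\tau_\alpha:\varphi_\alpha\to\Hom(x_\alpha,-)$.

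Evaluating at $x$, we see that the maps $\tau_\alpha(v)$, for $v\in\varphi_\alpha(x)$, are jointly epimorphic onto $x$. As $x$ is compact, finitely many of them suffice, say $\tau_{\alpha_j}(v_j)$. Take $x'$, $\varphi$, and $\tau$ to be the corresponding finite direct sums, and take $v=(v_j)$.

If $y\to x$ is an epimorphism, then $\varphi(y)\to\varphi(x)$ is surjective. The image under $\tau$ of a preimage of $v$ is a lift of $\pi$.
\end{proof}

The following argument is a categorical relative of the Villamayor--Zelinsky proof that a separable algebra over a field is finite-dimensional \cite{VZ}.

\begin{proposition}\label{prop:proper}
If the compact objects of $\cC$ are closed under tensor product, then $\cC$ is proper.
\end{proposition}

\begin{proof}
We first show that $\Hom(x,y)$ is finite-dimensional for compact $x$ and $y$. Choose $x'$, $\varphi$, $\tau$, $v$, and $\pi$ as in Lemma~\ref{lem:cover}. Put $G=\varphi\otimes x'\in\End(\cC)$, and let $\alpha$ be the composite
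\[
G\xrightarrow{\ \tau\otimes\id\ }\Hom(x',-)\otimes x'\longrightarrow\id_\cC.
\]
Then $\alpha_x\circ(v\otimes\id_{x'})=\pi$.

Apply Lemma~\ref{lem:split} to $u$. Since $\id_\cC=u(1\bt1)$, we have $\alpha=\alpha\circ e_G=\alpha\circ\gamma_G\circ\sigma_G$. Write $u^R(G)$ as a filtered colimit of compact objects of $\cC^e$. As $x'$ is compact, the map
\[
x'\xrightarrow{\ v\otimes\id\ }G(x)\xrightarrow{\ \sigma_G\ }(uu^RG)(x)
\]
factors through a map $\xi:x'\to F(x)$, where $F=u(c)$ for one of these compact objects $c$. Let $\beta$ be the composite transformation
\[
F\longrightarrow uu^RG\xrightarrow{\ \gamma_G\ }G\xrightarrow{\ \tau\otimes\id\ }\Hom(x',-)\otimes x'.
\]
The map $\beta_x\circ\xi$ is an element of $\Hom(x',x)\otimes\End(x')$. Write it as a finite sum $\sum_j\pi_j\otimes\zeta_j$ with the $\zeta_j$ linearly independent. By construction,
\begin{equation}\label{eq:pi}
\sum_j\pi_j\circ\zeta_j=\pi.
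\end{equation}

The object $F(y)$ is obtained by finite colimits and retracts from objects $a\otimes y\otimes b$ with $a$ and $b$ compact. By hypothesis it is therefore compact. Hence $\beta_y$ factors through $W\otimes x'$ for some finite-dimensional subspace $W\subset\Hom(x',y)$. For any $f:x\to y$, naturality of $\beta$ gives
\[
\sum_j(f\circ\pi_j)\otimes\zeta_j=\beta_y\circ F(f)\circ\xi\ \in\ W\otimes\End(x').
\]
So every $f\circ\pi_j$ lies in $W$. The map $f\mapsto(f\circ\pi_j)_j$ is injective, by \eqref{eq:pi} and the fact that $\pi$ is an epimorphism. Thus $\Hom(x,y)$ is finite-dimensional.

It remains to find enough projectives. Consider the epimorphisms $\pi:x'\to x$ that have compact source and lift through every epimorphism onto $x$. They exist by Lemma~\ref{lem:cover}; choose one with $\dim\End(x')$ minimal. We claim that any $h\in\End(x')$ with $\pi h=\pi$ is invertible. If not, Fitting's lemma gives a decomposition $x'=\operatorname{im}h^n\oplus\ker h^n$ with nonzero second summand. The map $\pi=\pi h^n$ vanishes on that summand, so its restriction to the first summand contradicts minimality.

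Now let $p:y\to x'$ be any epimorphism. Then $\pi=\pi ph'$ for some $h':x'\to y$. By the claim $ph'$ is invertible, so $p$ splits. Thus $x'$ is projective, and the compact projective objects generate $\cC$.
\end{proof}

\subsection{One quasi-finite object in each block suffices}\label{sec:one}

\begin{proposition}\label{prop:reduce}
If every block of $\cC$ contains a nonzero quasi-finite object, then $\cC$ is Morita equivalent to a proper monoidal category.
\end{proposition}

\begin{proof}
Subobjects of quasi-finite objects are quasi-finite. So each block contains a nonzero quasi-finite object $s_i$ that is finitely generated. Put $s=\bigoplus_i s_i$, and let $E$ be its internal endomorphism algebra, defined by
\[
\Hom(a,E)\cong\Hom(a\otimes s,s).
\]
Since $\Hom(1_i,E)\cong\End(s_i)\neq0$, Theorem~\ref{thm:morita} shows that $\cC$ is Morita equivalent to $\cD={}_E\cC_E$. In particular $\cD$ is fully dualizable.

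Write the unit of $\cC$ as a filtered colimit of compact objects. Since $s$ is finitely generated, there is a map $b\to1$ with $b$ compact such that $s\otimes b\to s$ is an epimorphism. For compact $a$ we obtain an injection
\[
\Hom(a,E)\hookrightarrow\Hom(a\otimes s\otimes b,s).
\]
The target is finite-dimensional, because $a\otimes s\otimes b$ is compact by Lemma~\ref{lem:qf}.

The category $\cD$ is compactly generated by the bimodules $E\otimes a\otimes E$ with $a$ compact, and $\Hom_\cD(E\otimes a\otimes E,E)\cong\Hom(a,E)$. So the unit of $\cD$ is quasi-finite. Applying Lemma~\ref{lem:qf} to that unit shows that the compact objects of $\cD$ are closed under tensor product. By Proposition~\ref{prop:proper}, $\cD$ is proper.
\end{proof}

\section{Semisimplicity}\label{sec:ss}

We now show that a proper fully dualizable category becomes separable after passing to bimodules over a quotient of its unit.

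We recall some standard facts about proper categories. Such a category is the category of modules over the Krull--Schmidt category $\cP$ of its compact projective objects. Its finitely generated objects have projective covers. For $P\in\cP$, the quotient $P/\rad P$ is semisimple, and $P$ is its projective cover. An object is semisimple if and only if every map to it from any $P\in\cP$ vanishes on $\rad P$.

The tensor product of two proper categories is the proper category of modules over $\cP\otimes\cP'$. Because $k$ is perfect,
\begin{equation}\label{eq:rad}
\rad(\cP\otimes\cP')=\rad\cP\otimes\cP'+\cP\otimes\rad\cP'.
\end{equation}
Hence an exterior product of semisimple objects is semisimple. Also, a semisimple $\cP\otimes\cP'$-module restricts to a semisimple $\cP$-module at each object of $\cP'$. Finally, the endofunctors of a proper category form the proper category of $\cP$-bimodules, and the identity functor is the regular bimodule $\cP$.

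\subsection{Fusion categories preserve semisimple objects}

For finite module categories, the next lemma is known \cite{HS}, as a consequence of the exactness theorem of Coulembier--Stroi\'nski--Zorman \cite{CSZ}. We need it without finiteness, so we give a direct Perron--Frobenius argument, in the spirit of \cite{KMMZ}.

\begin{lemma}\label{lem:pf}
Let $\cB$ be a braided finite semisimple tensor category with simple unit, acting on a proper category $\cN$. Then every object of $\cB$ sends semisimple objects of $\cN$ to semisimple objects.
\end{lemma}

\begin{proof}
Each object of $\cB$ acts by a functor with both adjoints in $\PR$, namely the actions of its duals. So it is exact, and it preserves compact projective objects and finitely generated objects. Below, $c$ runs over the isomorphism classes of simple objects of $\cB$.

The Grothendieck ring of $\cB$ is commutative. By rigidity and simplicity of the unit, multiplication by $\sum_c c$ has a strictly positive matrix. Let $r=\sum_c r_cc$, with all $r_c>0$, be a Perron--Frobenius eigenvector. Its eigenspace is one-dimensional, so $cr=rc=\delta(c)r$ for positive numbers $\delta(c)$. Rescale $r$ so that $\sum_c r_c\delta(c)=1$.

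For a compact projective $P$, let $\ell(P)$ be the number of its indecomposable summands, and put $d(P)=\sum_c r_c\,\ell(c\cdot P)$. The function $d$ is additive and is positive on nonzero objects. It satisfies $d(c\cdot P)=\delta(c)d(P)$.

For a finitely generated $m$ with projective cover $P(m)$, put
\[
p(m)=d(P(m)),\qquad\bar p(m)=\sum_c r_c\,p(c\cdot m).
\]
The object $P(c\cdot m)$ is a summand of $c\cdot P(m)$. Therefore
\begin{equation}\label{eq:cover}
p(c\cdot m)\leq\delta(c)\,p(m),
\end{equation}
with equality exactly when $c\cdot P(m)\to c\cdot m$ is a projective cover. Summing \eqref{eq:cover} gives $\bar p\leq p$. The relation $rc=\delta(c)r$ gives $\bar p(c\cdot m)=\delta(c)\bar p(m)$. Hence
\[
\bar p(m)=\sum_c r_c\,p(c\cdot m)\ \geq\ \sum_c r_c\,\bar p(c\cdot m)=\bar p(m).
\]
Equality must hold term by term, so $p(c\cdot m)=\delta(c)\bar p(m)$ for all $c$. The case $c=1$ gives $p(m)=\bar p(m)$. Thus equality holds in \eqref{eq:cover}, and $c$ preserves projective covers. Taking $m=P/\rad P$, we conclude that
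\[
c\cdot\rad P\subset\rad(c\cdot P).
\]

Now let $n$ be semisimple, and let $c'$ be the dual of $c$ whose action is left adjoint to that of $c$. A map $P\to c\cdot n$ corresponds to a map $c'\cdot P\to n$. The latter vanishes on $\rad(c'\cdot P)$, which contains $c'\cdot\rad P$. So the former vanishes on $\rad P$, and $c\cdot n$ is semisimple.
\end{proof}

\begin{corollary}\label{cor:uss}
If $\cC$ is fully dualizable and proper, then $u^Ru$ and $u$ preserve semisimple objects.
\end{corollary}

\begin{proof}
The functor $u^Ru$ is a bimodule endofunctor of $\cC^e$, that is, an object of $\cZ(\cC^e)$. The category $\cC^e$ is fully dualizable and proper. By Proposition~\ref{prop:center}, $u^Ru$ is a direct sum of objects to which Lemma~\ref{lem:pf} applies, one block of $\cC^e$ at a time. This proves the first claim.

Let $n\in\cC^e$ be semisimple and let $t\subset u(n)$. Then $u^R(t)$ is a subobject of the semisimple object $u^Ru(n)$, so it is a summand. By Lemma~\ref{lem:split}(2), $t$ is a summand of $u(n)$. Hence $u(n)$ is semisimple.
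\end{proof}

\subsection{A semisimple unit forces separability}

\begin{theorem}\label{thm:ss}
Let $\cC$ be fully dualizable and proper, and suppose its unit is a finite sum of simple objects. Then $\cC$ is the ind-completion of a separable tensor category.
\end{theorem}

\begin{proof}
The object $1\bt1$ is semisimple by \eqref{eq:rad}. By Corollary~\ref{cor:uss}, $\id_\cC=u(1\bt1)$ is a semisimple object of $\End(\cC)$. So $\rad\cP$ annihilates the regular bimodule $\cP$. This means that $\rad\cP=0$, and $\cC$ is semisimple.

The unit has finite length, so it is now compact. The functor $u$ preserves compact objects, so $\id_\cC$ is compact. But $\id_\cC$ is the direct sum of the projections onto the isotypic components. Hence $\cC$ has finitely many isomorphism classes of simple objects.

The unit is quasi-finite, and we apply Lemma~\ref{lem:qf} with $s=1$. It shows that compact objects are closed under tensor product, and that the multiplication has a cocontinuous right adjoint as a bimodule functor. By (K2), compact objects have duals. These duals are compact because the unit is compact.

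The compact objects therefore form a finite semisimple tensor category. Its center is a full subcategory of $\cZ(\cC)$ closed under summands, and so is semisimple by Lemma~\ref{lem:hom}. By (K4) this tensor category is separable.
\end{proof}

\subsection{The unit has a semisimple quotient}

A unit that is not compact could, a priori, have no maximal subobject. The next proposition rules this out.

\begin{proposition}\label{prop:quot}
If $\cC$ is fully dualizable and proper, then each $1_i\in\cC$ has a simple quotient.
\end{proposition}

\begin{proof}
The functor $u(1_i\bt1_i)$ is the projection onto the block $\cC_i$. It is the regular bimodule $\cP_i$ of that block, so it has the nonzero semisimple quotient $\cP_i/\rad\cP_i$. Choose a simple quotient $S$ of $u(1_i\bt1_i)$.

By Lemma~\ref{lem:split}(1), $S$ is a retract of $uu^R(S)$. Let $u^L$ be the left adjoint of $u$. Then $\Hom(u^LS,u^RS)\cong\Hom(S,uu^RS)\neq0$, so $u^L(S)\neq0$. The functor $u^L$ preserves compact objects and epimorphisms, so $u^L(S)$ is finitely generated. It therefore has a simple quotient $T$.

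By adjunction there is a nonzero map $S\to u(T)$, which is necessarily a monomorphism. Thus $u^R(S)\subset u^Ru(T)$, and $u^R(S)$ is semisimple by Corollary~\ref{cor:uss}.

The quotient map onto $S$ corresponds to a nonzero map $1_i\bt1_i\to u^R(S)$. Evaluate it at a suitable compact projective $P'$ in the second variable. This gives a nonzero map from $1_i\otimes\Hom(P',1_i)$ to a semisimple object of $\cC$. So $1_i$ has a nonzero semisimple quotient, and hence a simple one.
\end{proof}

\begin{corollary}\label{cor:propersep}
If $\cC$ is fully dualizable and proper, then the unit has a quotient algebra $Q$ such that ${}_Q\cC_Q$ is Morita equivalent to $\cC$ and is the ind-completion of a separable tensor category.
\end{corollary}

\begin{proof}
Choose a simple quotient $Q_i$ of each $1_i$. Every subobject of $1_i$ is a two-sided ideal, and the tensor product is right exact, so $Q_i$ is an algebra. Put $Q=\prod_iQ_i$ and $\cD={}_Q\cC_Q$. By Theorem~\ref{thm:morita}, $\cD$ is Morita equivalent to $\cC$, so it is fully dualizable.

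The bimodules $Q\otimes P\otimes Q$, for $P\in\cP$, are compact projective generators of $\cD$. The space
\[
\Hom_\cD(Q\otimes P\otimes Q,\,Q\otimes P'\otimes Q)\cong\Hom_\cC(P,\,Q\otimes P'\otimes Q)
\]
is a quotient of $\Hom_\cC(P,P')$, so $\cD$ is proper. Its unit is the sum of the bimodules $Q_i$, which are simple because they are already simple in $\cC$. Theorem~\ref{thm:ss} now applies to $\cD$.
\end{proof}

\section{Dualizability}\label{sec:class}

We now combine the preceding sections, first for presentable categories and then for finitely cocomplete ones. We end with the application to Witt classes.

\subsection{Fully dualizable presentable categories}

\begin{theorem}\label{thm:pr}
Let $\cC$ be a compactly generated monoidal category satisfying condition \textup{(a)} or \textup{(b)} of Theorem~\ref{B}. Then $\cC$ is fully dualizable in $\Alg(\PR)$ if and only if it is Morita equivalent to the ind-completion of a separable tensor category.
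\end{theorem}

\begin{proof}
Separable tensor categories are fully dualizable by (K4), and full dualizability is Morita invariant. Conversely, suppose $\cC$ is fully dualizable. Under (a), it is proper by Proposition~\ref{prop:proper}. Under (b), it is Morita equivalent to a proper monoidal category by Proposition~\ref{prop:reduce}. In both cases Corollary~\ref{cor:propersep} completes the proof.
\end{proof}

Proposition~\ref{prop:proper} and Theorem~\ref{thm:ss} together give the following.

\begin{corollary}\label{cor:unit}
Let $\cC$ be fully dualizable and compactly generated, with compact objects closed under tensor product. If its unit is a finite sum of simple objects, then $\cC$ is the ind-completion of a separable tensor category.
\end{corollary}

\subsection{Fully dualizable finitely cocomplete categories}

\begin{theorem}\label{thm:rex}
For $\cC\in\Alg(\Rex)$, the following conditions are equivalent:
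\begin{enumerate}
\item $\cC$ is fully dualizable in $\Alg(\Rex)$;
\item $\Ind\cC$ is fully dualizable in $\Alg(\PR)$;
\item $\cC$ is monoidally equivalent to ${}_A\cF_A$, for an algebra $A$ in a separable tensor category $\cF$;
\item $\cC$ is equivalent in $\Alg(\Rex)$ to a separable tensor category.
\end{enumerate}
\end{theorem}

\begin{proof}
Symmetric monoidal functors preserve full dualizability, so (1) implies (2). By (K4), (4) implies (1).

Assume (2). Then $\Ind\cC$ is proper by Proposition~\ref{prop:proper}. Its unit is compact, so its identity functor $u(1\bt1)$ is compact. The identity functor is therefore a quotient of a finite sum of functors $\Hom(P'_j,-)\otimes P_j$, with $P_j$ and $P'_j$ compact projective. It follows that $\bigoplus_jP_j$ is a generator. So $\cC$ is the category of finite-dimensional modules over a finite-dimensional algebra.

Let $Q$ be the algebra of Corollary~\ref{cor:propersep}. It is a quotient of the unit, so it lies in $\cC$. Then $\cF={}_Q\cC_Q$ is a separable tensor category, and $\cM=\cC_Q$ is a finite right $\cF$-module category. By (K4), $\cM\simeq{}_A\cF$ for some algebra $A\in\cF$. The bimodule $\Ind\cM$ is invertible, so the action of $\Ind\cC$ on it gives monoidal equivalences
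\[
\Ind\cC\simeq\Fun_{\Ind\cF}(\Ind\cM,\Ind\cM)\simeq{}_A(\Ind\cF)_A.
\]
Passing to compact objects gives (3).

Assume (3). Discard the blocks of $\cF$ in which $A$ vanishes. This does not change ${}_A\cF_A$, and $\cF$ remains separable. By Theorem~\ref{thm:morita}, the ind-completions of the bimodules $\cF_A$ and ${}_A\cF$ are mutually inverse. Equivalences preserve compact objects, so the two bimodules are already mutually inverse in $\Alg(\Rex)$. This proves (4).
\end{proof}

\begin{corollary}\label{cor:max}
The inclusion of $\TCsep$ into the maximal fully dualizable sub-3-category of $\Alg(\Rex)$ is an equivalence.
\end{corollary}

\begin{proof}
It is essentially surjective on objects by Theorem~\ref{thm:rex}. Let $\cM$ be a bimodule between separable tensor categories that lies in the fully dualizable subcategory. Compose it on both sides with the regular modules, which lie in $\TCsep$. The result is the underlying category of $\cM$, as an endomorphism of the unit in the fully dualizable subcategory. By (K1) it is finite semisimple, so $\cM$ lies in $\TCsep$. Finally, $\TCsep$ contains all right exact bimodule functors between its 1-morphisms, and all bimodule transformations between those functors.
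\end{proof}

\subsection{Witt classes obstruct extension to a point}

In this last subsection $k$ is algebraically closed of characteristic zero. A nondegenerate braided fusion category has \emph{trivial Witt class} if it is the center of a fusion category \cite{DMNO}.

We use two further facts, concerning the Morita 4-category $\mathrm{BrTens}$ of presentable braided categories. First, braided fusion categories and fusion categories with central structure are the objects and 1-morphisms of a fully dualizable sub-4-category \cite[\S 1.3]{BJS}. Second, if $\cC$ is an invertible 1-morphism from $\cB$ to $\Vect$, then $\cB\to\cZ(\cC)$ is an equivalence \cite[\S 2.3]{BJSS}.

\begin{corollary}\label{cor:witt}
Let $\cB$ be a nondegenerate braided fusion category, and let $\cC$ be a compactly generated monoidal category satisfying \textup{(a)} or \textup{(b)}. Then $\cB$ has trivial Witt class in each of the following cases:
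\begin{enumerate}
\item $\cC$ is fully dualizable and $\cZ(\cC)\simeq\Ind\cB$ as braided categories;
\item $\cC$ underlies an equivalence from $\Ind\cB$ to $\Vect$ in $\mathrm{BrTens}$.
\end{enumerate}
In particular, this holds if $\cB$ is equivalent to $\Vect$ in the Morita 4-category of finitely cocomplete braided categories.
\end{corollary}

\begin{proof}
The center is the endomorphism category of an identity 1-morphism, so it is Morita invariant as a braided category. In case (1), Theorem~\ref{thm:pr} therefore gives $\cB\simeq\cZ(\cF)$ for a separable tensor category $\cF$, which has a single block. Apply Theorem~\ref{thm:morita} to a simple summand $Q$ of the unit of $\cF$. The category ${}_Q\cF_Q=Q\otimes\cF\otimes Q$ is a fusion category Morita equivalent to $\cF$, so its center is $\cB$.

In case (2), regard $\cB$ as a 1-morphism from $\Vect$ to $\cB$. This 1-morphism lies in the maximal fully dualizable sub-4-category of $\mathrm{BrTens}$, and so does the equivalence $\cC$. Their composite is $\cC$, regarded as an endomorphism of the unit. The endomorphisms of the unit of $\mathrm{BrTens}$ form $\Alg(\PR)$, so $\cC$ is fully dualizable there. Since $\cZ(\cC)\simeq\Ind\cB$, case (1) applies.

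For the last statement, the ind-completion of a finitely cocomplete equivalence satisfies (a).
\end{proof}

\end{document}
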